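\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[BILINEAR ESTIMATES IN NEGATIVE CURVATURE]{SHARP LOGARITHMIC IMPROVEMENTS OF BILINEAR SPECTRAL CLUSTER ESTIMATES ON MANIFOLDS WITH NEGATIVE CURVATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal $L^p$ bounds, $2\le p\le\infty$, for the product of two logarithmic quasimodes with arbitrary frequencies $\mu\le\lambda$ on any closed manifold of negative curvature. This answers, for such manifolds, a question of Guo, Han and Tacy \cite{ght}, and improves the bilinear eigenfunction estimates of Burq, G\'erard and Tzvetkov \cite{bgt1,bgt2}, Guo, Han and Tacy \cite{ght}, and Gan, Zhang and Zhu \cite{gzz}. For $p>2$ the gain is $(\log\lambda\log\mu)^{-\frac12}$. For $p=2$ the gain in $\mu$ always survives, while the gain in $\lambda$ is gradually lost once $\lambda$ exceeds $\mu$ in dimensions two and three, or $\mu^2$ in higher dimensions. The proof rests on an exponential decay estimate for the wave group at the critical exponent and on a positivity argument that exploits the convexity of the distance function on the universal cover.
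\end{abstract}

\maketitle

\section{Introduction}
Consider a closed connected Riemannian manifold $(M,g)$ of dimension $n\ge2$, and put $P=\sqrt{-\Delta_g}$. Sogge \cite{s88} proved that a function $u$ with $P$-spectrum in $[\lambda,\lambda+1]$ satisfies
\begin{equation}\label{sogge}
\|u\|_p\le C\lambda^{\sigma(p)}\|u\|_2,\qquad
\sigma(p)=\begin{cases}\frac{n-1}2(\frac12-\frac1p),&2\le p\le p_c,\\ \frac{n-1}2-\frac np,&p_c\le p\le\infty,\end{cases}
\end{equation}
where $p_c=\frac{2(n+1)}{n-1}$. Curvature becomes visible in shorter windows. For $\lambda\ge3$, let $V_\lambda$ be the space of functions with spectrum in $[\lambda,\lambda+1/\log\lambda]$. It contains the eigenfunctions of frequency $\lambda$. If all sectional curvatures are negative, then
\begin{equation}\label{hs}
\|u\|_p\le C\lambda^{\sigma(p)}(\log\lambda)^{-\frac12}\|u\|_2,\qquad u\in V_\lambda,\quad 2<p\le\infty.
\end{equation}
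This was proved by B\'erard \cite{ber} for $p=\infty$ and by Hassell and Tacy \cite{ht} for $p>p_c$. After weaker gains by Sogge \cite{scrit} and by Blair and Sogge \cite{top,bscrit}, Huang and Sogge \cite{hs} reached the range $2<p\le p_c$. Zhang \cite{z26} has recently extended \eqref{hs} to Anosov geodesic flows.

There is also a bilinear form of \eqref{sogge}. If $u$ and $v$ have spectra in $[\lambda,\lambda+1]$ and $[\mu,\mu+1]$, with $1\le\mu\le\lambda$, then
\begin{equation}\label{local}
\|uv\|_p\le C\lambda^{\sigma(p)}\mu^{\nu(p)}\|u\|_2\|v\|_2,
\end{equation}
where
\[
\nu(p)=\begin{cases}\max\big\{\frac{n-1}4,\ \frac{3(n-1)}4-\frac{n+1}{2p}\big\},&2\le p\le p_c,\\ \frac{n-1}2,&p_c\le p\le\infty.\end{cases}
\]
For $p=2$ the bound does not involve the larger frequency: it is $\mu^{1/4}$ if $n=2$ and $\mu^{(n-2)/2}$ if $n\ge3$. Burq, G\'erard and Tzvetkov \cite{bgt1,bgt2} proved this case in their work on nonlinear Schr\"odinger equations, with a logarithmic loss when $n=3$. Gan, Zhang and Zhu \cite[Theorem 1.4]{gzz} have now removed that loss. The case $p>2$ is due to Guo, Han and Tacy \cite{ght}. On surfaces, Miao, Sogge, Xi and Yang \cite{msxy} refined the $L^2$ bound by means of Kakeya--Nikodym averages.

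Guo, Han and Tacy \cite{ght} observed that B\'erard's theorem improves \eqref{local} by $(\log\lambda\log\mu)^{-1/2}$ when $p=\infty$, and they asked whether finite $p$ also admits an improvement. H\"older's inequality and \eqref{hs} answer this when $p\ge p_c$ or when $\lambda$ and $\mu$ are comparable. For $2\le p<p_c$, however, H\"older's inequality loses a power of $\lambda/\mu$.

Here we give the sharp answer in negative curvature, for all $p\ge2$ and all pairs of frequencies. There are two main steps. First, we show that the wave group on a unit spectral window decays exponentially from $L^{p_c'}$ to $L^{p_c}$ up to logarithmic times. This step uses the height decomposition of \cite{scrit,bscrit}, the Kakeya--Nikodym inequality of Blair and Sogge \cite{kn}, and their splitting of the sum over deck transformations by a tube \cite{top}. As in Zhang \cite{z17}, the terms inside the tube are controlled by the exponential decay of the wave kernel. Second, we gain $(\log\mu)^{-1/2}$ at $p=2$, uniformly in $\lambda$. A positivity argument lets us estimate the square $N^2$ of the forward part of the propagator in place of $N^*N$. The phase is then a sum of two distance functions, which is convex, rather than a difference. We write $\log_+t=\max\{\log t,0\}$.

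\begin{theorem}\label{main}
Let $(M,g)$ be a closed connected manifold of dimension $n\ge2$ with negative sectional curvature. Let $3\le\mu\le\lambda$, and let $u\in V_\lambda$ and $v\in V_\mu$ be $L^2$-normalized. Then
\begin{equation}\label{mainp}
\|uv\|_p\le C\,\frac{\lambda^{\sigma(p)}\mu^{\nu(p)}}{(\log\lambda\log\mu)^{1/2}},\qquad 2<p\le\infty,
\end{equation}
and
\begin{equation}\label{main2}
\|uv\|_2\le C\mu^{\nu(2)}\Big(\frac{1+\log_+(\lambda/\mu^\kappa)}{\log\lambda\,\log\mu}\Big)^{\frac12},\qquad
\kappa=\begin{cases}1,&n=2,3,\\2,&n\ge4,\end{cases}
\end{equation}
where $C=C(M,g,p)$. Moreover, both bounds are sharp on every such manifold: for each $p$ and all $\lambda\ge\mu\gg1$ there are $\lambda'=\lambda+O(1)$, $\mu'=\mu+O(1)$ and normalized $u\in V_{\lambda'}$, $v\in V_{\mu'}$ for which the reverse inequality holds, with a positive constant depending only on $(M,g,p)$.
\end{theorem}

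\begin{remark}
In particular, normalized eigenfunctions satisfy $\|e_\lambda e_\mu\|_2\le C\mu^{\nu(2)}(\log\mu)^{-1/2}$ for all $\lambda\ge\mu\ge3$. Sharpness is asserted for the spaces $V_\lambda$, not for individual eigenfunctions. We do not treat curvature that is merely nonpositive.
\end{remark}

\section{Preliminaries}
Rescaling the metric changes the windows by a bounded factor, so we may assume that the injectivity radius is at least $10$. For bounded $\mu$ the upper bounds follow from \eqref{hs} and $\|v\|_\infty\lesssim1$. Thus we take $\mu\gg1$.

Fix a real even $\chi\in\mathcal S(\mathbb R)$ with $\chi\ge1$ on $[-1,1]$ and $\operatorname{supp}\hat\chi\subset[-\frac18,\frac18]$. For $j\in\mathbb Z$ set
\[
Q=\chi(\lambda-P),\qquad S_j=Qe^{ij(\lambda-P)},\qquad K_j=S_jQ,\qquad T=\lfloor c_*\log\lambda\rfloor.
\]
When two frequencies are present we write $Q^\lambda$, $K_j^\mu$, $T_\mu$, and so on. The constant $c_*>0$ is small and is chosen last. The notation $X\lessapprox Y$ means $X\le Ce^{CT}Y$ with $C$ independent of $c_*$. Only finitely many such inequalities occur, so any fixed power gain in the frequency absorbs these factors.

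The multiplier of $\mathcal A=T^{-1}\sum_{j=0}^{T-1}S_j$ has modulus at least $\frac12$ on the window defining $V_\lambda$. Hence
\begin{equation}\label{avg}
u=\mathcal Af,\ \ \|f\|_2\le2\|u\|_2\quad\text{for }u\in V_\lambda,\qquad
\mathcal A\mathcal A^*=\frac1T\sum_{|j|<T}\Big(1-\frac{|j|}T\Big)K_j.
\end{equation}
Note that $K_{-j}=K_j^*$ and $|\langle K_jG,F\rangle|\le\|QG\|_2\|QF\|_2$. We shall use the local bounds (see \cite[Chapter 5]{fio} and \cite[Section 4]{sloc})
\begin{gather}
\|Q\|_{2\to p}\lesssim\lambda^{\sigma(p)},\qquad \|\one_{B(x,r)}Q\|_{2\to2}^2\lesssim r\quad(r>0),\label{ball}\\
|K_0(x,y)|\lesssim\lambda^{n-1}(1+\lambda d(x,y))^{-\frac{n-1}2}.\label{K0}
\end{gather}
Summing over unit windows, \eqref{local} also holds for the product of $Q^\lambda f_1$ and $Q^\mu f_2$.

Let $\tilde M$ be the universal cover, $d$ its distance function and $\Gamma$ the deck group. Distinct lifts of a point are at least $20$ apart, and a ball of radius $t$ contains $O(e^{Ct})$ of them. We call a kernel \emph{negligible} if it is $O(\lambda^{-10n})$, and we discard such kernels without comment. Replacing a multiplier $m(t)$ above by $m(t)+m(-t)$ makes a negligible change, on $M$ and on $\tilde M$. Let $\tilde Q,\tilde S_j,\tilde K_j$ be these even multipliers applied to $\sqrt{-\Delta}$ on $\tilde M$. By finite propagation speed, $\tilde S_j(x,y)$ and $\tilde K_j(x,y)$ vanish for $d(x,y)>|j|+\frac14$. Modulo negligible kernels,
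\begin{equation}\label{lift}
K_j(x,y)=\sum_{\alpha\in\Gamma}\tilde K_j(x,\alpha y),\qquad \tilde K_j=\tilde S_j\tilde Q,\qquad \tilde S_j\tilde S_j^*=\tilde K_0,
\end{equation}
and the first formula also holds for $S_j$.

For $1\le j\le T$, the Hadamard parametrix and stationary phase give, again modulo negligible kernels,
\begin{equation}\label{had}
\tilde K_j(x,y)=\lambda^{\frac{n-1}2}a_j(x,y)e^{i\lambda d(x,y)},\qquad |a_j|\lesssim e^{-c_0j},\qquad|\nabla^ka_j|\lessapprox1,
\end{equation}
where $a_j$ is supported in $|d(x,y)-j|\le\frac12$; see \cite{ber}, \cite[Chapter 3]{hang} and \cite{top,hs}. The rate $c_0>0$ comes from G\"unther's comparison theorem applied to the leading coefficient. The other terms of $a_j$ are $\lessapprox\lambda^{-1}$. Only the phase $+\lambda d$ occurs, because $\tilde K_j$ is a superposition of the operators $e^{it\lambda}\cos t\sqrt{-\Delta}$ with $t>0$. The kernel $\tilde S_j$ has the same form. Also $|\nabla^kd|\lessapprox1$ when $\frac14\le d\le T+2$. In particular,
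\begin{equation}\label{crude}
|K_j(x,y)|\lesssim e^{Cj}\lambda^{\frac{n-1}2},\qquad 1\le j\le T.
\end{equation}
Suppose that $\Phi$ is a difference of two such distance functions and that $b$ is supported in a ball of radius $O(T)$. Then
\begin{equation}\label{ibp}
\lambda^{n-1}\int e^{i\lambda\Phi}b\quad\text{is negligible if }\ |\nabla\Phi|\ge\lambda^{-\frac14}\text{ on }\operatorname{supp}b,\quad|\nabla^kb|\lessapprox\lambda^{\frac{2k}3},
\end{equation}
since each integration by parts gains $\lambda^{-1/12}$.

We also need some comparison geometry on $\tilde M$. The maps $\exp_x^{-1}$ are $1$-Lipschitz, and the angles of a triangle add up to at most $\pi$. Geodesics whose initial vectors are $\vartheta$ apart are $O(e^{Ct}\vartheta)$ apart at time $t$. If $\varphi=d(x,\cdot)\ge\frac14$, then the Hessian comparison theorem gives, with uniform constants,
\begin{equation}\label{hess}
c|\xi\wedge\nabla\varphi|^2\le\Hess\varphi(\xi,\xi)\le C|\xi\wedge\nabla\varphi|^2.
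\end{equation}

The following lemma is a perturbed form of the fact that an operator with $N^2=0$ has as its numerical range a disc of radius $\|N\|/2$ about the origin (cf.\ \cite{hh}).

\begin{lemma}\label{pos}
Let $N$ be a compact operator and $D$ a bounded self-adjoint operator on a Hilbert space. If $D+N+N^*\ge0$, then $\|N\|\le2\|D\|+2\|N^2\|^{1/2}$.
\end{lemma}

\begin{proof}
Let $t=\|N\|>0$, and take unit vectors with $Nx=ty$ and $N^*y=tx$. Then $Ny=N^2x/t$ and $\langle Nx,x\rangle=\langle N^2x,y\rangle/t$. Testing the hypothesis on $x-y$ gives
\[
-2\|D\|\le\operatorname{Re}\big(\langle Nx,x\rangle-t-\langle Ny,x-y\rangle\big)\le-t+3\|N^2\|/t.
\]
Solving this inequality for $t$ proves the lemma.
\end{proof}

\section{Proof of the main theorem}
An \emph{$r$-tube} is the $r$-neighborhood of a unit geodesic segment. Fix $\epsilon=2^{-11}$. We say that $E\subset M$ is \emph{$R$-thin} if it is a union of at most $R^\epsilon$ tubes of radius $R^{-1/64}$. When a kernel acts on $L^{q'}(w)$, the integration is against the measure $w$. We need four lemmas, whose proofs are given in Section 4.

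\begin{lemma}\label{select}
Let $2<p<p_c$. There is $\delta=\delta(n,p)>0$ such that for $1\ll R\le\lambda$ and $F\in L^{p'}(M)$ one can find an $R$-thin set $E$ with
\[
\|Q(\one_{M\setminus E}F)\|_2\lesssim R^{-\delta}\lambda^{\sigma(p)}\|F\|_{p'}.
\]
\end{lemma}

\begin{lemma}\label{thin}
Let $w$ be a measure on $M$ and $\Lambda\ge1$, and suppose that
\begin{equation}\label{hyp}
w(M)\lesssim1,\qquad\|\one_{B(x,r)}Q\|^2_{L^2\to L^2(w)}\lesssim\Lambda r^{\frac14}\quad(x\in M,\ 0<r\le1).
\end{equation}
Fix $2<q<\infty$. If $c_*$ is small enough, there is $c>0$ such that for every $\lambda$-thin set $E$,
\[
\|\one_EK_j\|_{L^{q'}(w)\to L^q(w)}\lesssim e^{-cj}\Lambda^{\frac2q}\lambda^{\frac{n-1}2(1-\frac2q)},\qquad1\le j\le T.
\]
\end{lemma}

\begin{lemma}\label{square}
There is a constant $C_0$ such that if $\lambda\ge C_0\mu$ and $u=Q^\lambda f$ with $\|f\|_2=1$, then
\[
\sup_{x,z\in M}\ \sum_{j,k=1}^{T_\mu}\Big|\int_MK_j^\mu(x,y)K_k^\mu(y,z)|u(y)|^2\,dy\Big|\lesssim\mu^{n-1}.
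\]
\end{lemma}

\begin{lemma}\label{small}
For normalized $u\in V_\lambda$ and $r\ge\lambda^{-1}$,
\[
\int_{B(x,r)}|u|^2\lesssim r\,\frac{1+\log_+(\lambda r^2)}{\log\lambda}.
\]
\end{lemma}

For small radii, a logarithmic gain of the last type appears in \cite[Theorem 5.1]{sprob}.

We record an elementary inequality for height decompositions. If $\|F\|_{p'}\le1$, then
\begin{equation}\label{height}
\|F\one_{|F|\le H}\|_{t'}\le H^{1-\frac{p'}{t'}}\ \ (t\le p),\qquad
\|F\one_{|F|>H}\|_{t'}\le H^{1-\frac{p'}{t'}}\ \ (t\ge p).
\end{equation}
At the height $H_p=\lambda^{(n-1)/(2p')}$ the right side equals $\lambda^{\frac{n-1}2(\frac1t-\frac1p)}$, which is $\lambda^{\sigma(p)-\sigma(t)}$ when $2\le p,t\le p_c$.

\begin{proposition}\label{disp}
For $2<p\le p_c$ there is $c>0$ such that
\[
\|K_j\|_{p'\to p}\lesssim e^{-cj}\lambda^{2\sigma(p)},\qquad0\le j\le T.
\]
\end{proposition}

\begin{proof}
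By \eqref{ball} and interpolation with $\|K_j\|_{2\to2}\lesssim1$, we may take $j\ge1$ and $p=p_c$. Let $\|F\|_{p'}=\|G\|_{p'}=1$. Fix $s\in(2,p_c)$, let $\delta=\delta(n,s)$ be given by Lemma \ref{select}, and put $Z=\lambda^{\delta/4}$. Write $F=F_0+F_1$ and $G=G_0+G_1$, where
\[
F_0=F\one_{|F|\le Z^2H_p},\qquad G_0=G\one_{|G|\le H_p/Z}.
\]
By \eqref{ball}, \eqref{crude} and \eqref{height},
\begin{align*}
|\langle K_jG_0,F_1\rangle|&\lesssim\|G_0\|_2\|QF_1\|_2\lesssim Z^{\frac{p'}2-1}\lambda^{2\sigma(p)},\\
|\langle K_jG_1,F_1\rangle|&\lessapprox\lambda^{\frac{n-1}2}\|G_1\|_1\|F_1\|_1\le Z^{1-p'}\lambda^{2\sigma(p)}.
\end{align*}
Since $\|F_0\|_{s'}\le Z^2\lambda^{\sigma(p)-\sigma(s)}$, Lemma \ref{select} gives a $\lambda$-thin set $E$ with
\[
|\langle K_jG,\one_{M\setminus E}F_0\rangle|\le\|QG\|_2\|Q(\one_{M\setminus E}F_0)\|_2\lesssim\lambda^{2\sigma(p)-\frac\delta2}.
\]
Each of these three terms gains a power of $\lambda$, so it is $O(e^{-j}\lambda^{2\sigma(p)})$. The remaining term $\langle K_jG,\one_EF_0\rangle$ is estimated by Lemma \ref{thin}, with $w$ the volume measure, $\Lambda=1$ and $q=p$.
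\end{proof}

\begin{proposition}\label{oneside}
If $\lambda\ge\mu$ and $v\in V_\mu$ is normalized, then
\[
\|vQ^\lambda\|_{2\to2}\lesssim\mu^{\nu(2)}(\log\mu)^{-\frac12}.
\]
\end{proposition}

\begin{proof}
Let $u=Q^\lambda f$ with $\|f\|_2=1$, let $T=T_\mu$, and set
\[
D=uK_0^\mu\bar u,\qquad N=\sum_{j=1}^{T-1}\Big(1-\frac jT\Big)uK_j^\mu\bar u.
\]
By \eqref{avg}, $D+N+N^*=T(u\mathcal A^\mu)(u\mathcal A^\mu)^*\ge0$, and
\begin{equation}\label{DN}
\|uv\|_2^2\lesssim T^{-1}(\|D\|+\|N\|).
\end{equation}
From \eqref{local} we have $\|D\|\lesssim\mu^{2\nu(2)}$. If $n\ge4$, then \eqref{crude} gives $\|N\|\lessapprox\mu^{(n-1)/2}\le\mu^{2\nu(2)-1/2}$, which suffices.

Let $n=2$ or $3$, so that $\nu(2)=2\sigma(4)=\frac{n-1}4$. If $\lambda\le C_0\mu$, use $\|uv\|_2\le\|u\|_4\|v\|_4$ with \eqref{ball} and \eqref{hs}. If $\lambda\ge C_0\mu$, Lemma \ref{square} shows that the kernel of $N^2$ is $O(\mu^{n-1}|u(x)u(z)|)$. Thus $\|N^2\|\lesssim\mu^{n-1}$, and Lemma \ref{pos} gives $\|N\|\lesssim\mu^{2\nu(2)}$.
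\end{proof}

On surfaces the exponent $\nu(p)$ has an additional corner at $p=3$, which requires its own estimate.

\begin{proposition}\label{corner}
Let $n=2$ and $\lambda\ge\mu$, and let $v\in V_\mu$ be normalized. Then, for some $c>0$,
\[
\|vK_j^\lambda\bar v\|_{\frac32\to3}\lesssim e^{-cj}\lambda^{\frac16}\mu^{\frac12}(\log\mu)^{-1},\qquad0\le j\le T_\lambda.
\]
\end{proposition}

\begin{proof}
Let $p\in\{\frac{12}5,3\}$ and $q=6-p$. For $u=Q^\lambda f$ with $\|f\|_2=1$, define the measure $w=\lambda^{-p\sigma(p)}|u|^p\,dx$. We claim that
\begin{equation}\label{weighted}
\|v\|_{L^q(w)}\lesssim H:=\mu^{\frac14}(\log\mu)^{-\frac12}.
\end{equation}
H\"older's inequality between $L^2$ and $L^6$, together with \eqref{ball}, gives $w(B(x,r))\lesssim r^{q/4}$. By \eqref{K0}, $|K_0^\mu|\lesssim\mu^{1/2}d^{-1/2}$, and $d(x,\cdot)^{-1/2}$ is bounded in weak $L^{q/2}(w)$. The weak Young inequality therefore gives $\|K_0^\mu\|_{L^{q'}(w)\to L^q(w)}\lesssim\mu^{1/2}$. Since $\frac q4-\frac12\ge\frac14$, Schur's test gives \eqref{hyp} at frequency $\mu$ with $\Lambda=\mu^{1/2}$.

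Apply Lemma \ref{select} at frequency $\lambda$, with $R=\mu$, to $F=\lambda^{-(p-1)\sigma(p)}|u|^{p-2}u$. As $\|F\|_{p'}\lesssim1$, we obtain a $\mu$-thin set $E$ with
\[
w(M\setminus E)=\lambda^{-\sigma(p)}\langle f,Q^\lambda(\one_{M\setminus E}F)\rangle\lesssim\mu^{-\delta}.
\]
Using Lemma \ref{thin} on $E$ and \eqref{crude} on its complement, we get $\|K_j^\mu\|_{L^{q'}(w)\to L^q(w)}\lesssim e^{-cj}\mu^{1/2}$ for $1\le j\le T_\mu$. Now \eqref{weighted} follows from \eqref{avg}.

The case $p=3$ of \eqref{weighted} proves the proposition for $j=0$. For $j\ge1$, let $E_0=\{|v|\le H\}$ and $E_l=\{2^{l-1}H<|v|\le2^lH\}$, $l\ge1$. For $p=\frac{12}5$, Chebyshev's inequality and \eqref{ball} give
\[
\|\one_{E_l}Q^\lambda\|_{2\to p}\lesssim2^{-\frac{3l}2}\lambda^{\sigma(p)},\qquad\text{so}\qquad
\|\one_{E_l}K_j^\lambda\one_{E_m}\|_{p'\to p}\lesssim2^{-\frac32(l+m)}\lambda^{\frac1{12}}.
\]
Interpolate this once with Proposition \ref{disp} at the exponent $6$, and once with \eqref{crude}. The result is
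\[
\|\one_{E_l}K_j^\lambda\one_{E_m}\|_{\frac32\to3}\lesssim2^{-(l+m)}\lambda^{\frac16}\min\big\{e^{-cj},\ e^{Cj}2^{-\frac{l+m}5}\big\}.
\]
Multiplying by $2^{l+m}H^2$ and summing over $l,m$ gives $O(j^2e^{-cj}\lambda^{1/6}H^2)$, as required.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
For $p\ge p_c$, use $\|uv\|_p\le\|u\|_p\|v\|_\infty$ and \eqref{hs}. For $2\le p\le p_c$, put $M_j(p)=\|vK_j^\lambda\bar v\|_{p'\to p}$. By \eqref{avg},
\begin{equation}\label{sum}
\|uv\|_p^2\lesssim\frac1{\log\lambda}\sum_{j=0}^{T_\lambda}M_j(p).
\end{equation}
Consider the estimate
\begin{equation}\label{Mj}
M_j(p)\lesssim e^{-c_pj}\lambda^{2\sigma(p)}\mu^{2\nu(p)}(\log\mu)^{-1}.
\end{equation}
It holds at $p=2$ with $c_2=0$, by Proposition \ref{oneside}. It holds with $c_p>0$ at $p=p_c$, by Proposition \ref{disp} and the bound \eqref{hs} for $\|v\|_\infty$. When $n=2$ it also holds with $c_p>0$ at $p=3$, by Proposition \ref{corner}. Between consecutive exponents in this list, $\sigma$ and $\nu$ are affine in $1/p$. By interpolation, \eqref{Mj} holds with $c_p>0$ for all $2<p\le p_c$, and \eqref{sum} yields \eqref{mainp}.

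Next let $p=2$ and $n\le3$. H\"older's inequality, Proposition \ref{disp} and \eqref{hs} give
\[
M_j(2)\le\|v\|_4^2\|K_j^\lambda\|_{\frac43\to4}\lesssim e^{-cj}(\lambda/\mu)^{\nu(2)}\mu^{2\nu(2)}(\log\mu)^{-1}.
\]
We use \eqref{Mj} for $j\le C\log(\lambda/\mu)$ and this bound for larger $j$. Then \eqref{sum} gives \eqref{main2}.

Finally let $p=2$ and $n\ge4$. We use \eqref{DN} with our function $u\in V_\lambda$. By Schur's test, \eqref{K0} and Lemma \ref{small} with $r=2^l/\mu$,
\[
\|D\|\le\sup_x\int|K_0^\mu(x,y)||u(y)|^2dy\lesssim\mu^{n-2}\sum_{l\ge0}2^{-\frac{n-3}2l}\,\frac{1+l+\log_+(\lambda/\mu^2)}{\log\lambda}.
\]
The term $\|N\|\lesssim\mu^{n-2-1/4}$ is smaller than the right side, because $(1+\log_+(\lambda/\mu^2))/\log\lambda\gtrsim1/\log\mu$. This proves \eqref{main2}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{main}]
Write $\mathcal E=\lambda^{\sigma(p)}\mu^{\nu(p)}$ and $U_t=e^{-itP}$. Call $f$ a \emph{$\lambda$-quasimode} if $\|(\Delta_g+\lambda^2)^kf\|_2\le C_k\lambda^k$ for all $k\ge0$. Let $f_1$ be a $\lambda$-quasimode and $f_2$ a $\mu$-quasimode. Let $f_1^\flat,f_2^\flat$ be their projections to the frequencies within a large constant $W$ of $\lambda$ and $\mu$. Summing \eqref{local} over the omitted unit windows gives
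\begin{equation}\label{trunc}
\|(U_tf_1)f_2-(U_tf_1^\flat)f_2^\flat\|_p\lesssim\mathcal E/W,
\end{equation}
uniformly in $t$ and $W$. Let $\mathcal B$ be the supremum of $\|uv\|_p$ over normalized $u\in V_{\lambda'}$ and $v\in V_{\mu'}$ with $|\lambda'-\lambda|,|\mu'-\mu|\le W$. Splitting into logarithmic windows and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{B1}
\|f_1^\flat f_2^\flat\|_p^2\le C_W\mathcal B^2\log\lambda\log\mu.
\end{equation}
For $p=2$ we have the stronger bound
\begin{equation}\label{B2}
\int_0^{\log\lambda}\|(U_tf_1^\flat)f_2^\flat\|_2^2\,dt\le C_W\mathcal B^2\log\lambda\log\mu.
\end{equation}
Indeed, insert the weight $\chi(t/\log\lambda)^2$, integrate over $\mathbb R$, and split $f_1^\flat=\sum_If_I$ into logarithmic windows. Each window interacts with only $O(1)$ others in the $t$ integral, and $\|(U_tf_I)f_2^\flat\|_2^2\le C_W\mathcal B^2\|f_I\|_2^2\log\mu$.

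Take Fermi coordinates $(x_1,x')$ centered at a point $o$, along the geodesic with direction $\omega_0$. Let $b$ be a fixed bump function equal to $1$ near $o$. For $\lambda^{-1}\le\ell\le1$ put $\vartheta=(\lambda\ell)^{-1/2}$, and consider the Knapp type function
\[
f_{\lambda,\ell}(x)=(\lambda/\vartheta)^{\frac{n-1}2}\,b(x)\int_{\omega\in S_oM,\ |\omega-\omega_0|\le\vartheta}e^{i\lambda d(x,\exp_o\omega)}\,d\omega.
\]
H\"ormander's $L^2$ theorem \cite[Theorem 2.1.1]{fio} gives $\|f_{\lambda,\ell}\|_2\lesssim1$. By the eikonal equation, applying $\lambda^{-1}(\Delta_g+\lambda^2)$ only changes the smooth amplitude, so $f_{\lambda,\ell}$ is a $\lambda$-quasimode. By Gauss's lemma the phase varies over the cap by $O(\lambda\vartheta|x'|+\lambda\vartheta^2|x|)$. Hence
\[
|f_{\lambda,\ell}|\gtrsim(\lambda/\ell)^{\frac{n-1}4}\quad\text{on}\quad\mathcal R_{\lambda,\ell}=\{|x_1|\le c\ell,\ |x'|\le c(\ell/\lambda)^{\frac12}\}.
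\]
For $\ell\le\ell'$ it follows that
\[
\|f_{\lambda,\ell}f_{\mu,\ell'}\|_p\gtrsim(\mu/\ell')^{\frac{n-1}4}(\lambda/\ell)^{\frac{n-1}2(\frac12-\frac1p)}\ell^{\frac1p}.
\]
For one of the choices $(\ell,\ell')=(1,1)$, $(\mu^{-1},\mu^{-1})$, $(\lambda^{-1},\mu^{-1})$ the right side equals $\mathcal E$. With \eqref{trunc} and \eqref{B1}, this proves sharpness for $p>2$, and for $p=2$ when $\lambda/\mu^\kappa$ is bounded above.

It remains to treat $p=2$ and $\lambda/\mu^\kappa\gg1$. Let $\gamma$ be a shortest closed geodesic, which is simple. In Fermi coordinates along $\gamma$ take
\[
f_1=\lambda^{\frac{n-1}4}b(x_1,\lambda^{\frac12}x')e^{i\lambda x_1}.
\]
The metric is Euclidean up to $O(|x'|^2)$, so $f_1$ is a $\lambda$-quasimode with $\|f_1\|_2\approx1$.

Choose finitely many generators $q_i$ of the ideal of smooth functions on $S^*M$ that vanish on the oriented orbit of $\gamma$. Include among them functions on $M$ whose squares add up to a function comparable to $d(\cdot,\gamma)^2$. Let $A_i$ be pseudodifferential operators of order $0$ with principal symbols $q_i$. The ideal is invariant under the geodesic flow, so $[P,A_i]=\sum_kC_{ik}A_k$ modulo operators of order $-1$, with $C_{ik}$ of order $0$. The function $f_1$ is supported in $|x'|\lesssim\lambda^{-1/2}$, and its Fourier transform decays rapidly outside a ball of radius $\lambda^{1/2}$ about $(\lambda,0)$. Thus $\|A_if_1\|_2\lesssim\lambda^{-1/2}$ and $\|f_1\|_{H^{-1}}\lesssim\lambda^{-1}$. Gronwall's inequality for $\sum_i\|A_iU_tf_1\|_2$ gives
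\[
\|d(\cdot,\gamma)U_tf_1\|_2\lesssim e^{Ct}\lambda^{-\frac12}.
\]

Consequently, for $0\le t\le t_0=c\log(\lambda/\mu^\kappa)$, half the mass of $U_tf_1$ lies within a small multiple of $\mu^{-\kappa/2}$ from $\gamma$. Put $\ell'=\mu^{1-\kappa}$, and cover this neighborhood by $O(1/\ell')$ boxes $\mathcal R_{\mu,\ell'}$ centered on $\gamma$. One of them carries mass $\gtrsim\ell'$ on average over $[0,t_0]$. For the corresponding $f_2=f_{\mu,\ell'}$,
\[
\int_0^{t_0}\|(U_tf_1)f_2\|_2^2\,dt\gtrsim t_0\,\ell'(\mu/\ell')^{\frac{n-1}2}=t_0\,\mu^{2\nu(2)}.
\]
By \eqref{trunc} and \eqref{B2}, $\mathcal B^2\gtrsim t_0\,\mu^{2\nu(2)}/(\log\lambda\log\mu)$.
\end{proof}

\section{Proof of the Lemmas}
Lemmas \ref{select} and \ref{thin} both use the following estimate. It says that waves arriving from points far from the axis of a tube leave little mass in the tube. Measures on $M$ are lifted to $\tilde M$.

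\begin{lemma}\label{tube}
Assume \eqref{hyp}. Let $1\le j\le T$ and $\lambda^{-1/4}\le r\le e^{-C_1j}$, where $C_1=C_1(M,g)$ is large. Let $\mathcal T\subset\tilde M$ be an $r$-tube about a segment of a complete geodesic $\gamma$, and let $\Omega=\{y:d(y,\gamma)\ge r^{1/4}\}$. Then
\[
\|\one_{\mathcal T}\tilde S_{\pm j}\one_\Omega\|_{L^2\to L^2(w)}\lesssim\Lambda^{\frac12}r^{\frac1{16}}.
\]
\end{lemma}

\begin{proof}
The kernels of $\tilde S_{\pm j}$ are complex conjugates, so we consider $\tilde S_j$. Choose $0\le\zeta\le1$ equal to $1$ on $\Omega$ and to $0$ within distance $r^{1/4}/2$ of $\gamma$, with $|\nabla^k\zeta|\lesssim r^{-k/4}$. The kernel of $\tilde S_j\zeta^2\tilde S_j^*$ at $(x,x')$ is an integral in $y$ with phase $d(x,y)-d(x',y)$.

Let $x,x'\in\mathcal T$ with $d(x,x')\ge r^{1/2}$. Suppose that they subtend an angle at most $2r$ at a point $y$ within distance $j+1$ of both. Then $x'$ is within $O(e^{Cj}r)$ of the geodesic through $y$ and $x$. This geodesic and $\gamma$ thus both pass within $O(e^{Cj}r)$ of $x$ and of $x'$. Their tangent vectors near $x$ therefore agree, up to sign, to within $O(e^{Cj}r^{1/2})$. It follows that $d(y,\gamma)\le Ce^{Cj}r^{1/2}<r^{1/4}/2$, so $\zeta(y)=0$. Hence the gradient of the phase is at least $r$ on the support of the integrand, and the kernel at $(x,x')$ is negligible by \eqref{ibp}.

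Cut $\mathcal T$ into consecutive pieces $\mathcal T_i$ of length $r^{1/2}$. We have shown that $\one_{\mathcal T}\tilde S_j\zeta^2\tilde S_j^*\one_{\mathcal T}$ is block tridiagonal, up to a negligible kernel. By \eqref{lift} and \eqref{hyp}, each block has norm at most
\[
\max_i\|\one_{\mathcal T_i}\tilde S_j\|^2_{L^2\to L^2(w)}\lesssim\Lambda r^{\frac18}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{select}]
Let $\tn{f}_r$ be the supremum of $\|f\|_{L^2(\mathcal T)}$ over $r$-tubes $\mathcal T$. Fix $s\in(\frac{2(n+2)}n,p_c)$. Blair and Sogge \cite[Theorem 1.1]{kn} proved that $L^2$-normalized $\lambda$-quasimodes satisfy
\[
\|f\|_s\lesssim\lambda^{\sigma(s)}\tn{f}_{\lambda^{-1/2}}^{\,p_c/s-1}.
\]
To remove the normalization, apply this after adding to a small multiple of $Q^2G$ a normalized, uniformly bounded quasimode $b(x)e^{i\lambda d(x,x_0)}$, with $b$ supported in a small ball at distance $1$ from $x_0$. We obtain, for some $\theta=\theta(n)>0$,
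\begin{equation}\label{KN}
\|Q^2G\|_s\lesssim\lambda^{\sigma(s)}\big(\tn{Q^2G}_{\lambda^{-1/2}}+\lambda^{-\frac14}\big)^\theta\qquad\text{if }\|G\|_2\le1.
\end{equation}
Lemma \ref{tube}, for $j=1$ and the volume measure, gives
\[
\tn{S_{\pm1}G}_r\lesssim\tn{G}_{r^{1/4}}+r^{\frac1{16}}\|G\|_2,\qquad\lambda^{-\frac14}\le r\ll1.
\]
Since $Q^2=S_{-1}S_1$, using this with $r=R^{-1/4}$ and then with $r=R^{-1/16}$ yields
\begin{equation}\label{twice}
\tn{Q^2G}_{\lambda^{-1/2}}\lesssim\tn{G}_{R^{-1/64}}+R^{-\frac1{256}}\|G\|_2.
\end{equation}

Now let $\|F\|_{p'}=1$. Successively remove tubes of radius $R^{-1/64}$ on which the remaining part of $|F|^{p'}$ has integral greater than $R^{-\epsilon}$. The process stops after at most $R^\epsilon$ steps, and we let $E$ be the union of the removed tubes. Put $Z=R^{\epsilon\theta/8}$, and split $\one_{M\setminus E}F=F_-+F_0+F_+$ at the heights $H_p/Z$ and $ZH_p$. By \eqref{ball} and \eqref{height},
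\[
\|QF_-\|_2+\|QF_+\|_2\lesssim\|F_-\|_2+\lambda^{\sigma(p_c)}\|F_+\|_{p_c'}\le\big(Z^{\frac{p'}2-1}+Z^{1-\frac{p'}{p_c'}}\big)\lambda^{\sigma(p)},
\]
and both powers of $Z$ are negative. The middle part satisfies
\[
\|F_0\|_2\le Z\lambda^{\sigma(p)},\qquad\|F_0\|_{s'}\le Z\lambda^{\sigma(p)-\sigma(s)},\qquad\tn{F_0}_{R^{-1/64}}\le Z\lambda^{\sigma(p)}R^{-\frac\epsilon2}.
\]
Applying \eqref{KN} and \eqref{twice} to $G=F_0/(Z\lambda^{\sigma(p)})$, we conclude that
\[
\|QF_0\|_2^2\le\|Q^2F_0\|_s\|F_0\|_{s'}\lesssim Z^2R^{-\frac{\epsilon\theta}2}\lambda^{2\sigma(p)}=R^{-\frac{\epsilon\theta}4}\lambda^{2\sigma(p)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{thin}]
Partition $E$ into at most $\lambda^\epsilon$ sets $E_i$, each contained in a tube of radius $r=\lambda^{-1/64}$. Lift that tube to a tube $\mathcal T_i$ about a complete geodesic $\gamma_i$, and regard $E_i$ as a subset of $\mathcal T_i$. For $x\in E_i$, split the sum in \eqref{lift} according to whether $d(\alpha y,\gamma_i)\le2$ or not. This gives
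\[
\one_EK_j=K^{tube}+K^{osc}.
\]
Only $O(1)$ lifts of $y$ satisfy both $d(\alpha y,\gamma_i)\le2$ and $|d(x,\alpha y)-j|\le\frac12$. So \eqref{had} gives
\begin{equation}\label{sup}
|K^{tube}|\lesssim e^{-c_0j}\lambda^{\frac{n-1}2},\qquad|K^{osc}|\lessapprox\lambda^{\frac{n-1}2}.
\end{equation}

Let $\|G\|_{L^2(w)}=1$, and let $G_i$ be the lift of $G$ restricted to the set where $d(\cdot,\gamma_i)>2$ and $d(\cdot,\mathcal T_i)\le j+1$. On $E_i$ we have $K^{osc}G=\tilde S_j\tilde Q(G_iw)$. By \eqref{hyp} and finite propagation speed, $\tilde Q(G_iw)$ has $L^2$ norm $\lessapprox\Lambda^{1/2}$ and vanishes within distance $1$ of $\gamma_i$. Since $r^{1/16}=\lambda^{-2\epsilon}$, Lemma \ref{tube} and summation over $i$ give
\[
\|K^{osc}\|_{L^2(w)\to L^2(w)}\lessapprox\Lambda\lambda^{-\epsilon}.
\]
By \eqref{hyp}, $K_j$ has norm $O(\Lambda)$ on $L^2(w)$. Hence so does $K^{tube}=\one_EK_j-K^{osc}$. Interpolating these two bounds with \eqref{sup} proves the lemma, with $c=c_0(1-2/q)$.
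\end{proof}

\begin{proof}[Proof of Lemma \ref{square}]
In this proof $T=T_\mu$, including in the notation $\lessapprox$. By a finite partition of unity we may insert a smooth cutoff $\beta(y)$ supported in a ball of radius $1/20$, which we identify with one of its lifts. By \eqref{lift} and \eqref{had}, the integral is $\mu^{n-1}$ times a sum, over lifts $x'$ of $x$ and $z'$ of $z$, of the terms
\[
\int e^{i\mu\psi(y)}a_j(x',y)a_k(y,z')\beta(y)|u(y)|^2dy,\qquad\psi=d(x',\cdot)+d(z',\cdot).
\]
The number of nonzero terms is $\lessapprox1$. For each of them, both distances are at least $\frac14$ on the doubled ball. Fix $\eta\in C_0^\infty((-2,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. Let $r=\mu^{-\epsilon_1}$, where $\epsilon_1=\epsilon_1(n)>0$ is chosen below. We split each term by means of $\eta(|\nabla\psi|/r)$ and $1-\eta(|\nabla\psi|/r)$.

\medskip
\noindent\textbf{Part 1}: $|\nabla\psi|\le2r$. The total contribution of these pieces is at most
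\begin{equation}\label{near}
C\sum_{j,k}e^{-c_0(j+k)}\int n_{jk}(y)|u(y)|^2dy.
\end{equation}
Here $n_{jk}(y)$ counts the pairs $(x',z')$ with $|d(x',y)-j|\le\frac12$, $|d(z',y)-k|\le\frac12$ and $|\nabla\psi(y)|\le2r$. For such a pair, the directions from $y$ to $x'$ and to $z'$ are opposite up to $O(r)$.

Suppose that two pairs $(x_1',z_1')$ and $(x_2',z_2')$ are counted in $n_{jk}(y)$, and let $\vartheta$ be the angle at $y$ between $x_1'$ and $x_2'$. If $\vartheta\le r^{1/2}$, then $d(x_1',x_2')\le2$ and $d(z_1',z_2')\le2$, so the pairs coincide. Consequently, if $n_{jk}(y)\ge3$, then two of the pairs satisfy
\[
\tfrac12r^{\frac12}\le\vartheta\le\pi-\tfrac12r^{\frac12}.
\]
Fix two pairs, and let $y_0$ and $y$ be two points at which this happens for them. The triangles $x_i'yz_i'$ and $x_i'y_0z_i'$ have angle $O(r)$ at $x_i'$. So $y$ is at distance $\lessapprox r$ from the geodesic through $x_i'$ and $y_0$, for $i=1,2$. These two geodesics cross at $y_0$ at an angle $\gtrsim r^{1/2}$, and therefore $d(y,y_0)\lessapprox r^{1/2}$.

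Thus the set where some $n_{jk}\ge3$ is covered by $\lessapprox1$ balls of radius $\lessapprox r^{1/2}$. By \eqref{ball}, its contribution to \eqref{near} is $\lessapprox r^{1/2}$. The complement contributes $O(1)$.

\medskip
\noindent\textbf{Part 2}: $|\nabla\psi|\ge r$. It suffices to show that
\begin{equation}\label{far}
\Big|\int e^{i\mu\psi}a|u|^2\Big|\lessapprox r
\end{equation}
whenever $a$ is supported in our ball, $|\nabla\psi|\ge r$ on $\operatorname{supp}a$, and $|\nabla^ka|\lessapprox r^{-k}$. Cut $\psi$ off inside the doubled ball, so that it is a smooth function on $M$. Set
\[
h=\lambda^{-1},\qquad\tau=\mu/\lambda,\qquad L=-h^2\Delta_g-1,\qquad m(y,\xi)=2\xi\cdot\nabla\psi+\tau|\nabla\psi|^2.
\]
Then $\|Lu\|_2\lesssim h$. Let $\zeta=\zeta(|\xi|)$ be a real cutoff supported in $\frac12\le|\xi|\le2$ and equal to $1$ near $|\xi|=1$. Define
\[
b_0=a\zeta\,\eta(m/r^5),\qquad b_1=a\zeta\,\frac{1-\eta(m/r^5)}m,\qquad b_2=r^5|a|^2\zeta^2\int_0^{m/r^5}\eta(t)^2dt.
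\]

We use the semiclassical calculus \cite[Chapters 4 and 14]{zw}. For symbols with fixed compact support, $\|\Op(b)\|\lesssim\|b\|_\infty+h^{1/2}\|b\|_{C^k}$. The errors in the product formula, in the formula for $h^{-1}$ times a commutator, and in the sharp G\aa rding inequality are $O(h)$ times $C^k$ norms of the symbols, where $k=k(n)$. For our symbols these norms are $\lessapprox r^{-C(n)}$. Since $h\le\mu^{-1}$, we can fix $\epsilon_1$ so small that all the errors below, which are $\lessapprox\mu^{-1/2}r^{-C(n)}$, are $\lessapprox r^4$. In particular, up to such an error in $L^2$,
\begin{equation}\label{split}
au=\Op(b_0)u+\Op(mb_1)u.
\end{equation}

We have $e^{-i\mu\psi}Le^{i\mu\psi}=L+\tau\mathcal M$, where the operator
\[
\mathcal M=-2ih\nabla\psi\cdot\nabla+\tau|\nabla\psi|^2-ih\Delta_g\psi
\]
has principal symbol $m$. Since $L$ is self-adjoint,
\[
\tau\langle e^{i\mu\psi}\mathcal M\Op(b_1)u,u\rangle=\langle e^{i\mu\psi}\Op(b_1)u,Lu\rangle-\langle e^{i\mu\psi}L\Op(b_1)u,u\rangle.
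\]
Commuting $L$ with $\Op(b_1)$ shows that the right side is $\lessapprox hr^{-C(n)}$. As $h/\tau=\mu^{-1}$, the second term of \eqref{split} contributes $\lessapprox r^4$ to \eqref{far}.

For the first term we use convexity. Let $\mathcal H$ be the Hamilton vector field of $|\xi|^2$. Then
\[
\mathcal Hm=4\Hess\psi(\xi,\xi)+4\tau\Hess\psi(\xi,\nabla\psi).
\]
On $\operatorname{supp}b_0$ we have $|\xi\cdot\nabla\psi|\le r^5+\tau|\nabla\psi|\le\frac14|\nabla\psi|$, provided $C_0\ge8$. By \eqref{hess} and the triangle inequality,
\[
\Hess\psi(\xi,\xi)\gtrsim|\xi\wedge\nabla\psi|^2\gtrsim|\nabla\psi|^2\ge r^2.
\]
The form $\Hess\psi$ is nonnegative and uniformly bounded there, so the Cauchy--Schwarz inequality gives
\[
|\Hess\psi(\xi,\nabla\psi)|\lesssim\Hess\psi(\xi,\xi)^{\frac12}|\nabla\psi|\lesssim\Hess\psi(\xi,\xi).
\]
Hence $\mathcal Hm\ge cr^2$ on $\operatorname{supp}b_0$ if $C_0$ is large enough.

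Now $\mathcal Hb_2=|b_0|^2\mathcal Hm+b_3$, where $b_3$ is the term in which $\mathcal H$ falls on $|a|^2$, and $|b_2|+|b_3|\lessapprox r^4$. Since $\|Lu\|_2\lesssim h$,
\[
|\langle h^{-1}[L,\Op(b_2)]u,u\rangle|\lesssim\|\Op(b_2)\|\lessapprox r^4.
\]
It follows that $|\langle\Op(|b_0|^2\mathcal Hm)u,u\rangle|\lessapprox r^4$. The sharp G\aa rding inequality, applied to $|b_0|^2(\mathcal Hm-cr^2)\ge0$, then gives $r^2\|\Op(b_0)u\|_2^2\lessapprox r^4$. This proves \eqref{far} and the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
For $r\ge\lambda^{-1/3}$ the claim follows from \eqref{ball}. For smaller $r$, let $\zeta$ be a standard bump function equal to $1$ on $B(x,r)$ and supported in $B(x,2r)$. By \eqref{avg} it is enough to prove that
\begin{equation}\label{ballsum}
\sum_{j=0}^T\|\zeta K_j\zeta\|_{2\to2}\lesssim r\big(1+\log_+(\lambda r^2)\big).
\end{equation}
Each term is $O(r)$ by \eqref{ball}. If $r\le\lambda^{-2/3}$, then \eqref{crude} shows that the terms with $j\ge1$ are $\lessapprox\lambda^{(n-1)/2}r^n\le r\lambda^{-1/6}$, and \eqref{ballsum} follows.

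Let $\lambda^{-2/3}\le r\le\lambda^{-1/3}$ and $j\ge1$. Write $\zeta K_j\zeta=\sum_\alpha A_\alpha$, where $A_\alpha$ has kernel
\[
\lambda^{\frac{n-1}2}\zeta(y)\zeta(z)a_j(y,\alpha z)e^{i\lambda d(y,\alpha z)}.
\]
By \eqref{had}, $\|A_\alpha\|\lesssim e^{-c_0j}\lambda^{(n-1)/2}r^n$. If $\alpha\ne\alpha'$ both contribute, then for $y,z,z'\in\operatorname{supp}\zeta$ the points $\alpha z$ and $\alpha'z'$ are at least $19$ apart, and their distances from $y$ differ by at most $2$. They therefore subtend an angle $\gtrsim e^{-Cj}$ at $y$. By \eqref{ibp}, $A_\alpha^*A_{\alpha'}$ is negligible, and by symmetry so is $A_\alpha A_{\alpha'}^*$. The Cotlar--Stein lemma, combined with the bound $O(r)$, now gives
\[
\|\zeta K_j\zeta\|_{2\to2}\lesssim r\min\big\{1,\ e^{-c_0j}(\lambda r^2)^{\frac{n-1}2}\big\}.
\]
Summing over $j$ proves \eqref{ballsum}.
\end{proof}

\end{document}
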